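# Collisional Memory of 2D Hard-Disk Systems: Algebraic Lower Bounds and Infinite Markov Order at Every Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the velocities that a tagged hard disk acquires in successive collisions, in equilibrium and in the thermodynamic limit. Simulations indicate that this sequence is never Markovian. We prove, at every packing fraction, that it is not a Markov chain of any finite order. We also bound its memory from below. The maximal correlation between past and future velocities separated by $n$ collisions is at least $n^{-400}$ for large $n$. The dependence between two single speeds decays more slowly than any stretched exponential. The mutual information between the past and the velocity $n$ collisions ahead is infinite for every $n$. All four results come from clusters of $O(\ln n)$ disks in which the tagged disk collides $n$ times, and none uses a kinetic closure or a density expansion.

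## I. Introduction

The hard-disk fluid is the standard example of a simple system with a long memory. Its velocity autocorrelation function has a tail close to $1/t$ [1,2], which mode-coupling and ring-collision theories explain [3]. These theories are not controlled at fixed density. Rigorous results concern the Boltzmann–Grad limit, where the velocity of a tagged particle becomes a Markov jump process [4,5].

The motion can also be indexed by the number of collisions of the tagged disk. In this collisional representation, kinetic theory gives a Markov chain with an explicit kernel [6,7]. Its transition operator is compact [8], and its correlations decay geometrically. Taloni, Meroz and Huerta [9] tested this picture by molecular dynamics at five packing fractions, from fluid to solid. They found slowly decaying correlations and concluded that the on-collision velocity is never Markovian. Their evidence is numerical, and it leaves open whether a chain remembering finitely many collisions would be exact. We know of no proof of either non-Markovianity or slow decay at fixed density in the thermodynamic limit.

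Two earlier ideas enter our proofs. First, rapid series of collisions can slow down a collision map, as they do in billiards with cusps [10]. Second, a few hard bodies can collide exponentially many times. Burago and Ivanov showed this in three dimensions [11], and Qiu in the plane [12]. We use the linearization near contact of Ref. [11], and the contact tree and period-halving schedule found in Ref. [12]. Those works establish the existence of trajectories and do not estimate their probability. We obtain such an estimate from an exact solution whose contact angles do not depend on the cluster size.

We consider disks of unit mass and diameter, with $k_BT=1$, in a periodic rectangular box with shorter side $L$. They are distributed according to the grand canonical measure $P$ at activity $z\in(0,\infty)$, with Maxwellian $M(v)=e^{-|v|^2/2}/2\pi$. Let $v_n$ be the velocity of the tagged disk after its $n$-th collision, and let $Q$ be the stationary law of $(v_n)_{n\in\mathbb Z}$. By a thermodynamic limit we mean any weak limit of $Q$ along $L\to\infty$, $z_L\to z$. Tuning $z_L$ gives every mean packing fraction below close packing, including those in the coexistence region.

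The maximal correlation $\rho(n)$ is the supremum of the correlation coefficient between square-integrable functions of $(v_j)_{j\le0}$ and of $(v_j)_{j\ge n}$ [13]. Our results hold for every $z$ and every thermodynamic limit:

1. For $n\ge n_0(z)$,
$$\rho(n)\ge n^{-400}. \tag{1}$$
2. For $n\ge n_0(z)$ and $R=17\ln n$,
$$Q(|v_0|\ge R,\ |v_n|\ge R)-Q(|v_0|\ge R)^2\ge e^{-300\ln^2 n}. \tag{2}$$
3. For every $n\ge1$, the mutual information between $(v_j)_{j\le0}$ and $v_n$ is infinite.
4. For every $k\ge1$, the velocities $v_{-1}$ and $v_k$ are not conditionally independent given $v_0,\dots,v_{k-1}$. Hence the sequence is not Markov of any order.

Each statement also holds in a finite box once $L$ is large enough, depending on $n$ or $k$.

Section II develops the collision statistics, and Sec. III derives the four results. The three mechanical lemmas are proved in the appendices. The letters $c,C$ denote positive constants.

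## II. Collisional representation: statistics

### A. On-collision velocity distribution function

The hard-disk flow is defined almost everywhere and preserves $P$ [14]. Place the tagged disk at the origin at the instant of collision $0$. Let $\omega$ be the unit vector to its partner, $v=v_0$ and $w$ the two outgoing velocities, and $\zeta$ the configuration of the other disks. The flux measure on this cross-section of the flow is

$$dQ=\mathcal Z^{-1}\,[(w-v)\cdot\omega]_+\,M(v)M(w)\,\chi\;d\omega\,dv\,dw\,P(d\zeta), \tag{3}$$

where $\chi$ forbids overlaps between $\zeta$ and the pair. Since $\chi\le1$, we have $\mathcal Z\le2\sqrt\pi$. The map to the next collision of the tagged disk is a first-return map and preserves $Q$. Thus $(v_n)$ is stationary.

Given $\omega$, the density of $v$ is

$$\sqrt\pi\,M(v)\int[(w-v)\cdot\omega]_+M(w)\,dw\le2(1+|v|)M(v). \tag{4}$$

It depends on neither $z$ nor $L$. The known speed distribution [6,7] is therefore exact at all densities and requires no Markov assumption. Integrating Eq. (4) gives

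$$Q(|v_0|\ge R)\le5(1+R)e^{-R^2/2}. \tag{5}$$

In particular $Q(|v_0|\ge3)<1/4$. The bound also makes the laws $Q$ tight, so thermodynamic limits exist.

### B. Isolated clusters

Fix sites $y_1=0,y_2,\dots,y_m$ at mutual distances at least $1$. Consider $m$ disks just after a collision between disk 1 (tagged) and disk 2. Weight their initial data by

$$d\lambda=[(w-v)\cdot\omega]_+M(v)M(w)\,d\omega\,dv\,dw\prod_{i=3}^mM(u_i)\,dx_i\,du_i .$$

Their *isolated motion* is the motion with all other disks absent.

**Lemma 1.** *Let $U$ be a set of non-overlapping data. Suppose that in the isolated motion every centre stays at distance less than $1/2$ from its site up to a time $\tau\le t_m=[(99+9\pi z)m]^{-1}$, and that disk 1 has at least $j$ further collisions by then. For large $L$ and every Borel set $H$,*

$$Q\big((v_{-1},\dots,v_j)\in H\big)\ge c_m\,\lambda\{\text{data in }U\text{ whose isolated sequence lies in }H\}, \tag{6}$$

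*where $c_m=z^{m-2}e^{-9\pi zm}/(4\sqrt\pi)$.*

The proof is in Appendix A. We will use only stationarity and the inequalities (4) and (6), always with $\tau\ll t_m$. Inequalities between measures survive weak limits, so everything below applies to thermodynamic limits.

### C. Probability of long runs

Appendix B constructs the following cluster, which we call the cascade. Here $\lambda_0$ is the product of Maxwellians and Lebesgue measures, with the tagged position fixed at the origin.

**Lemma 2.** *Let $h$ be large and $N=2^h$. There are $2h+1$ sites and orthogonal unit vectors $e,e^\perp$ with the following property. For $0<\varepsilon\le N^{-11}$ and $0\le u\le N$, there is an open set $S$ of initial data with*

$$\lambda_0(S)\ge(\varepsilon^2N^{-24})^{2h+1}e^{-(u+1)^2/2-Ch}, \tag{7}$$

*whose isolated motion up to time $\varepsilon(N-1)$ satisfies:*

- *Every centre stays within $4\varepsilon N^2$ of its site.*
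- *The tagged disk collides once in each interval $(\varepsilon(2j-1),2\varepsilon j)$, $1\le j<N/2$, and at no other time.*
- *Its successive velocities are smooth functions of the data and stay within $1/2$ of $ue^\perp$.*

*Moreover, one can add the sites $e$ and $e+\hat n_\pm$, where $\hat n_\pm=\frac45e\pm\frac35e^\perp$. Apart from the pairs $(0,e)$ and $(e,e+\hat n_\pm)$, all new distances exceed $1.1$.*

To apply Lemma 1, add a partner for collision $0$, with $\omega$ within an angle $\varepsilon$ of $e$ and $|w-3e|\le1$. Its velocity relative to the tagged disk has a component at least $1$ along $\omega$ throughout. It therefore departs without affecting the cascade, and its data have weight at least $c\varepsilon$. For large $h$ we have $\varepsilon N\ll t_{2h+2}$. Hence, for $j<N/2$,

$$Q\big((v_0,\dots,v_j)\in H\big)\ge c\,\varepsilon\,c_{2h+2}\,\lambda_0\{s\in S:(v_0,\dots,v_j)(s)\in H\}. \tag{8}$$

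Given $n$ and $0\le R\le n$, take the smallest $h$ with $N/2>n$, and set $\varepsilon=N^{-11}$ and $u=R+1$. The first factor in Eq. (7) becomes

$$N^{-46(2h+1)}=\exp\left[-\frac{92}{\ln2}\ln^2n-O(\ln n)\right].$$

The prefactor in Eq. (8) is $e^{-O(\ln n)}$, and $92/\ln2<133$. We conclude that, for $n\ge n_0(z)$,

$$Q\big(|v_j|\ge R\text{ for }0\le j\le n\big)\ge\exp\left[-\tfrac12(R+2)^2-140\ln^2n\right]. \tag{9}$$

The Gaussian cost of a high speed is thus paid only once for the entire run.

## III. Collisional representation: single particle dynamics

### A. Maximal correlation

Let $p_K$ be the probability that $K$ consecutive speeds are all at least $3$. Let $A_K$ be this event for the indices $-K<j\le0$, and $B_K$ for $n\le j<n+K$. We show that, for large $n$, some $K\le2n^2$ satisfies

$$Q(A_K\cap B_K)-p_K^2>\theta\,p_K,\qquad\theta=n^{-400}. \tag{10}$$

The correlation coefficient of the two indicators then exceeds $\theta$, which proves Eq. (1).

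Suppose that no such $K$ exists. A run of length $2K+n$ contains two runs placed like $A_K$ and $B_K$, so

$$p_{2K+n}\le p_K(p_K+\theta)\qquad(K\le2n^2).$$

Iterate this along $K_0=n$, $K_{i+1}=2K_i+n$, up to $I=\lfloor\log_2n\rfloor$. Note that $K_I=(2^{I+1}-1)n\le2n^2$.

Initially $2p_{K_0}\le1/2$. While $p_{K_i}>\theta$, each step at least squares $2p_{K_i}$. Hence $p_{K_i}\le\theta$ after $O(\ln\ln n)$ steps. Each later step multiplies it by at most $2\theta$, which gives

$$-\ln p_{K_I}\ge\left(\frac{400}{\ln2}-o(1)\right)\ln^2n .$$

On the other hand, Eq. (9) with $R=3$ gives

$$-\ln p_{K_I}\le13+140\ln^2(2n^2)=(560+o(1))\ln^2n .$$

Since $400/\ln2>577$, this is a contradiction, and Eq. (10) follows.

### B. Speed autocorrelation function

Take $R=17\ln n$. By Eq. (9),

$$Q(|v_0|\ge R,\ |v_n|\ge R)\ge e^{-284.5\ln^2n-O(\ln n)}.$$

By Eq. (5), the product of the two marginal probabilities is at most $25(1+R)^2e^{-289\ln^2n}$. Subtracting proves Eq. (2).

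The threshold in Eq. (2) depends on $n$, but slow decay also occurs for fixed observables. Consider the bilinear forms

$$e^{301\ln^2n}\,\mathrm{Cov}\big(f(|v_0|),g(|v_n|)\big)$$

on bounded Borel functions. By Eq. (2) their norms are unbounded. The uniform boundedness principle then gives one pair $f,g$ on which they are unbounded. The correlation function of this pair is not $O(e^{-cn^\gamma})$ for any $c,\gamma>0$.

### C. Mutual information

Fix $n$. Choose $h$ so large that $qn<N/2$, where $q=4h+1$. The set $S$ has dimension $4(2h+1)-2=8h+2$. It is mapped smoothly to the vector

$$(v_0,v_n,v_{2n},\dots,v_{qn})\in\mathbb R^{8h+4},$$

so its image has zero Lebesgue measure. By Eq. (8), that image has positive probability under $Q$.

Suppose that the mutual information between $(v_j)_{j\le0}$ and $v_n$ were finite. Their joint law would then be absolutely continuous with respect to the product of their marginals. By stationarity and induction, the law of $(v_0,v_n,\dots,v_{qn})$ would be absolutely continuous with respect to the product of its $q+1$ marginals. By Eq. (4) it would have a Lebesgue density, a contradiction.

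### D. Markov order

Slow decay alone does not exclude a Markov chain on a continuous state space, so result 4 needs another argument. We let the tagged disk hand a large velocity to its partner and receive part of it back $k$ collisions later.

Fix $k\ge1$ and a large $h$ with $N/2>k$. Set $u=0$ and $\varepsilon=R^{-2}$, and let $R\to\infty$. Constants may now depend on $k$, $h$ and $z$. Write $G=(v_0,\dots,v_{k-1})$, and let $G(s)$ be its value in the isolated cascade with data $s\in S$.

**Lemma 3.** *For large $R$ there is a set $W$ of data for the partner and two more disks, of weight at least $e^{-R^2/2-CR}$, such that $S\times W$ meets the conditions of Lemma 1 with $j=k$. For all these data, the isolated motion has $G=G(s)$, $|v_{-1}|\ge R-2$ and $|v_k|\ge R/20$.*

The proof is in Appendix C. Define

$$f_-(G)=Q(|v_{-1}|\ge R-2\mid G),\qquad f_+(G)=Q(|v_k|\ge R/20\mid G),$$

and let $H=\{f_+\le e^{-R^2/1600}\}$. Equation (5) and Markov's inequality give

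$$Q(G\notin H)\le5(1+R)e^{-R^2/1600}.$$

By Eq. (8), the same bound holds for $\lambda_0\{s:G(s)\notin H\}$, up to a factor $CR^2$. By Eq. (7), $\lambda_0(S)$ is at least an inverse power of $R$. For large $R$, the data with $G(s)\in H$ therefore carry at least half the weight of $S$. Lemmas 1 and 3 now give

$$Q\big(G\in H,\ |v_{-1}|\ge R-2,\ |v_k|\ge R/20\big)\ge e^{-R^2/2-CR}. \tag{11}$$

If $v_{-1}$ and $v_k$ were conditionally independent given $G$, the left side would equal

$$\langle f_-f_+\mathbf 1_H\rangle\le e^{-R^2/1600}\,Q(|v_{-1}|\ge R-2)\le e^{-R^2/2-R^2/1600+CR}.$$

This contradicts Eq. (11) for large $R$ and proves result 4.

## IV. From collisional to continuous time representation

The velocities after successive jumps of a stationary Markov jump process form a Markov chain. Result 4 therefore also excludes a Markov description of the velocity in continuous time, at every packing fraction.

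Our arguments do not transfer the bounds (1) and (2) to continuous time, because the cascades last a vanishingly short time. The mechanism is specific to the collision clock, as it is in billiards with cusps, where the map mixes slowly and the flow rapidly [10].

## V. Discussion

We have proved the non-Markovianity observed in Ref. [9] and extended it to every finite order and every density. We have also shown that collisional memory, measured by the maximal correlation, decays no faster than a power law whose exponent does not depend on the density.

This reconciles two facts that seemed to conflict in Ref. [9]. The kinetic formula for the speed distribution is accurate because it is an exact property of a single collision. The Markov property requires the Boltzmann–Grad limit and fails at every positive density, however small.

The exponent $400$ has not been optimized and has no physical meaning. The cascades are very rare, and we do not claim that they cause the tails seen in simulations. In particular, we have not proved the law $\langle v_0\cdot v_n\rangle\sim1/n$, which is attributed to hydrodynamic modes, nor any upper bound on $\rho(n)$.

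## Appendix A: Isolation of a cluster

Let $D_r$ be the set of points within distance $r$ of the $m$ sites. Let $\Omega$ be the event, under $P$, that no centre visits $D_2$ during $[0,t_m]$.

The region $D_3$ has area at most $9\pi m$, so it is initially empty with probability at least $e^{-9\pi zm}$. If it is empty and $\Omega$ fails, some centre travels a length at least $1$ inside $D_3$. Then $\int_0^{t_m}Y\,dt\ge1$, where $Y$ is the sum of the speeds of the disks centred in $D_3$.

There are at most $49m$ such disks, and $\int e^{|v|}M(v)\,dv<e^2$. Hence $\langle e^Y\rangle\le e^{98m}$. Stationarity and Jensen's inequality give

$$P\left(\int_0^{t_m}Y\,dt\ge1\right)\le e^{98m-1/t_m}=e^{-m}e^{-9\pi zm}.$$

Thus $P(\Omega)\ge\frac12e^{-9\pi zm}$.

Now restrict Eq. (3) to configurations $\zeta$ that consist of disks $3,\dots,m$ of a cluster in $U$ together with a configuration $\zeta'\in\Omega$. This decomposition is unique, because the cluster centres lie in disjoint balls inside $D_2$. By the definition of the grand canonical measure, such configurations have weight $\mathcal Z^{-1}z^{m-2}\,d\lambda\,P(d\zeta')$.

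Up to time $\tau$, the centres of the two subsystems stay more than $3/2$ apart. The cluster therefore performs its isolated motion. Integrating over $\zeta'$ and using $\mathcal Z\le2\sqrt\pi$ gives Eq. (6). ∎

## Appendix B: The cascade

### 1. Geometry

Let $\beta^2\approx0.5587$ be the smaller root of $63x^2-608x+320=0$, with $\beta>0$. Define acute angles by $\sin b=\beta$ and $\sin a=\alpha=\beta/3$, so that $b\approx48.4^\circ$ and $a\approx14.4^\circ$. Put $g=\cos(a+b)$ and $\kappa=3\beta/16\approx0.140$.

The quadratic is the square of the relation $\cos a\cos b=\frac23-\frac{\beta^2}{24}$. It follows that

$$g+2\beta\kappa=\tfrac23,\qquad\alpha/\kappa=\tfrac{16}9. \tag{B1}$$

Take a horizontal zigzag $p_0,\dots,p_h$ with unit steps and interior angles $90^\circ+a$. Attach a leaf $q_i$ at unit distance from each $p_i$, $i\ge1$, on the outer side of the zigzag.

- For $i<h$, the leaf makes the angle $90^\circ+b$ with $p_ip_{i+1}$ and the angle $180^\circ-a-b$ with $p_ip_{i-1}$.
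- The last leaf makes the angle $\arccos(-2/3)$ with $p_hp_{h-1}$.

The tagged site is $q_h=0$, and $e=q_h-p_h$. The contacts are $s_i=(p_{i-1},p_i)$ and $\ell_i=(p_i,q_i)$ for $1\le i\le h$. They form a tree.

The zigzag occupies two rows $0.61$ apart, with spacing $1.58$ in each row. Every leaf points away from the other row, within $11^\circ$ of the vertical. Sites on the same side with different indices thus differ horizontally by at least $1.58-2\sin11^\circ>1.19$. A leaf differs vertically from every site on the other side by more than $1.5$. All pairs other than contacts are therefore more than $1.1$ apart.

The added site $e$ differs from each other leaf on its side by at least $0.96$ vertically and $1$ horizontally. The sites $e+\hat n_\pm$ lie at least $1.6$ beyond all leaves and are $1.2$ apart. This proves the last assertion of Lemma 2.

### 2. Exact solution of the linearized motion

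Write the positions as $y_i+\varepsilon X_i$ and the time as $\varepsilon t$, so that $dX/dt=V$. For a contact $c=(i,j)$, let $\hat n_c=y_j-y_i$ and define the linear gap

$$x_c=\hat n_c\cdot(X_j-X_i).$$

The linearized motion is free flight in the region where all $x_c\ge0$. At $x_c=0$, the velocity undergoes the orthogonal reflection $\sigma_c$ that exchanges the $\hat n_c$ components of disks $i$ and $j$.

An impact at $c$ has impulse $J=-\dot x_c$ and raises $\dot x_c$ by $2J$. If a contact $c'$ shares a disk with $c$ at an angle $\vartheta$, then $\dot x_{c'}$ changes by $J\cos\vartheta$. All our angles are obtuse, so this change is negative. We call its magnitude a kick.

Put $T_i=2^{h+1-i}$ and prescribe the following schedule:

- $s_i$ collides at the odd multiples of $T_i/2$, with impulse $\kappa^i$.
- $\ell_i$ collides at the multiples of $T_i$, with impulse $\kappa^i/3$.

All these times are integers, and contacts sharing a disk never collide together. Between two successive collisions of its own, each contact receives the following kicks.

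| Contact | At the midpoint | At each of the two quarter points | Total, by Eq. (B1) |
|---|---|---|---|
| $\ell_i$, $i<h$ | $g\kappa^i$ | $\beta\kappa^{i+1}$ | $\frac23\kappa^i$ |
| $s_i$, $i<h$ | $\alpha\kappa^{i-1}+\frac13g\kappa^i$ | $\alpha\kappa^{i+1}$ | $2\kappa^i$ |
| $\ell_h$ | $\frac23\kappa^h$ | none | $\frac23\kappa^h$ |
| $s_h$ | $\alpha\kappa^{h-1}+\frac29\kappa^h$ | none | $2\kappa^h$ |

The kick $\alpha\kappa^{i-1}$ comes alternately from $s_{i-1}$ and $\ell_{i-1}$. It has the same size in both cases because $\alpha=\beta/3$. For $s_1$ it is fictitious, but it falls at multiples of $T_1=N$ and so plays no role for $0<t<N$.

In every row, the kicks are symmetric about the midpoint and add up to twice the contact's own impulse $J_c$. A gap that leaves $0$ with slope $J_c$ is therefore concave and symmetric, and returns to $0$ on schedule with slope $-J_c$. These periodic gaps solve the linearized equations on $0<t<N$.

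Every kick is at least one time unit away from the contact's own collisions. Since $\kappa>1/8$, we obtain

$$x_c(t)\ge J_c\min\{1,d_c(t)\},\qquad J_c\ge N^{-3}/3, \tag{B2}$$

where $d_c(t)$ is the distance from $t$ to the collision times of $c$.

We start the motion at $t=1/2$. Give the tagged disk zero displacement and zero velocity. Define the other data along the tree by

$$X_j-X_i=x_c\hat n_c,\qquad V_j-V_i=\dot x_c\hat n_c .$$

Since $\sum_cJ_c<1$, each displacement is at most $N$ and each speed is at most $1$. Finally add $ue^\perp$ to the tagged velocity, which changes no linear gap.

Call this the reference motion. The tagged disk collides at $t=2,4,\dots,N-2$, and its velocity changes in total by at most $(2\kappa)^h/6$.

### 3. Stability under the true dynamics

Let $S$ consist of the data whose velocities lie within $N^{-6}$ of the reference values, and whose untagged positions lie within $\varepsilon N^{-6}$ of them. Multiplying the volumes of these balls by the Maxwellian factors gives Eq. (7).

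We use Euclidean norms on the full vectors $X$ and $V$. The initial errors are at most $N^{-5}$. Energy conservation gives $|V|\le2N$, and hence $|X|\le4N^2$ for $t\le N$. Three facts follow:

- Only the contacts can collide.
- The true gap, divided by $\varepsilon$, lies between $x_c$ and $x_c+C\varepsilon N^4$.
- The true normal is within $C\varepsilon N^2$ of $\hat n_c$.

We proceed by induction over the steps $[r-\frac12,r+\frac12]$, $1\le r\le N-1$. Suppose that both errors are at most $2N^{-4}$ at the start of a step. Let $F$ be the set of contacts scheduled at time $r$, which are disjoint pairs. Consider provisionally the true motion with only these pairs interacting.

For $c\in F$, the reference gap starts at $J_c/2$ and decreases at rate $J_c\gg N^{-4}$. The true pair therefore collides transversally during the step. Being an isolated pair, it collides only once.

Let $\Phi_c$ be the folding map, equal to the identity for $x_c\ge0$ and to $\sigma_c$ otherwise. The map $\Phi=\prod_{c\in F}\Phi_c$ is 1-Lipschitz, and $\sigma=\prod_{c\in F}\sigma_c$ is orthogonal. Starting from $(X,V)$, the reference motion has position $\Phi(X+tV)$ after a time $t\le1$, and final velocity $\sigma V$.

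The provisional motion obeys the same two formulas up to errors $Ch\varepsilon N^4$. Indeed, $|x_c|\le C\varepsilon N^4$ at each true impact, and the true reflection differs from $\sigma_c$ by at most $C\varepsilon N^2$.

Thus, in one step, the velocity error grows by at most $Ch\varepsilon N^4$. The position error grows by at most the velocity error plus $Ch\varepsilon N^4$. With $\varepsilon\le N^{-11}$ and fewer than $N$ steps,

$$\text{velocity error}\le N^{-5}+ChN^{-6},\qquad\text{position error}\le2N^{-4},$$

for large $h$. The position bound holds throughout each step.

By Eq. (B2), contacts outside $F$ have reference gaps at least $N^{-3}/6$ during the step, so they stay open. The provisional motion is therefore the true one, which closes the induction.

Each step consists of transversal collisions of disjoint pairs, so the velocities depend smoothly on the data. Shifting the time origin to $t=1/2$ gives Lemma 2. ∎

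## Appendix C: Return of a large velocity

Recall that $\varepsilon=R^{-2}$ and $u=0$, with $k$ and $h$ fixed. Put

$$t_1=\frac{63}{976}\left(2k-\frac32\right),\qquad d_-=\frac45t_1,\qquad d_+=\frac{172}{125}t_1 .$$

Define $W$ by the following conditions:

- The vector $\omega$ is within an angle $\varepsilon$ of $e$, and $|w-Re|\le1$.
- Two deflecting disks have speeds at most $1$ and lie within $\varepsilon$ of the points $e+(1+\varepsilon Rd_\pm)\hat n_\pm$.

The flux factor is at least $1$, so $W$ has weight at least $e^{-R^2/2-CR}$. Also $v_{-1}\cdot\omega=w\cdot\omega\ge R-2$.

Measure displacements in units of $\varepsilon R$, velocities in units of $R$, and time in units of $\varepsilon$. Uniformly on $S\times W$, the following are then $O(1/R)$: the motion of the cascade before the partner returns, the spread of the data in $W$, and the corrections to the linearized gaps and normals.

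In the limit $R\to\infty$, use the basis $(e,e^\perp)$. The partner leaves the resting tagged disk with velocity $(1,0)$, and three collisions follow.

1. At time $t_1$ it strikes the deflector along $\hat n_-$. Its velocity becomes $(9,12)/25$, whose component along $\hat n_+$ is $72/125$.
2. At time $2t_1$ it strikes the deflector along $\hat n_+$. Its velocity becomes $(-63,84)/625$, and it now recedes from both deflectors.
3. Its displacement along $e$ at time $2t_1$ is $34t_1/25$. It therefore meets the tagged disk again at time $976t_1/63=2k-\frac32$, and gives it the speed $63/625$.

These collisions are transversal and occur at distinct times. The other gaps among the four disks are positive, apart from the initial contact, which opens at unit rate. The same three collisions therefore occur for all large $R$, with times and scaled velocities converging to those above.

By Lemma 2, the tagged disk has had exactly $k-1$ cascade collisions by time $2k-2$, and has no other before time $2k-1$. The return is thus its $k$-th collision. Until then the cascade is undisturbed, so $G=G(s)$. Moreover,

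$$|v_k|=\left(\frac{63}{625}+o(1)\right)R\ge\frac R{20}.$$

Finally, energy conservation bounds all physical displacements up to time $\tau=\varepsilon(2k-1)$ by $O(1/R)$. The conditions of Lemma 1 therefore hold for large $R$. ∎
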